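\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\wh}{\widehat}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\mathrm e}
\newcommand{\Av}{\mathcal A}
\newcommand{\HH}{H^{p_1}\times\cdots\times H^{p_m}}

\begin{document}

\title[Multilinear Marcinkiewicz multipliers]
{The Sharp Marcinkiewicz Condition for Multilinear Multipliers}
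\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Keywords and phrases:} Multilinear operators, Marcinkiewicz multipliers, paraproducts.}

\begin{abstract}
We characterize the monotone rates of decay under which the Marcinkiewicz condition yields bounded $m$-linear multipliers on products of Lebesgue and Hardy spaces, and we find the smoothness required, up to the endpoint. As an application we close a gap left by Grafakos and Kalton in 2001: decay by a power $\theta$ of an iterated logarithm suffices exactly when $\theta>1/2$ if $m=2$, and exactly when $\theta\ge (m-1)/2$ if $m\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The linear theory of Fourier multipliers rests on two classical conditions, that of Mikhlin and H\"ormander and that of Marcinkiewicz. Only the first carries over unchanged to multilinear operators. For $m\ge2$ and a bounded function $\si$ on $(\rn)^m$ let
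\[
T_\si(f_1,\dots,f_m)(x)=\int_{(\rn)^m}\si(\xi_1,\dots,\xi_m)\prod_{i=1}^m\wh{f_i}(\xi_i)e^{2\pi i x\cdot\xi_i}\,d\xi_1\cdots d\xi_m .
\]
Throughout, $1/p=1/p_1+\cdots+1/p_m$. Coifman and Meyer \cite{CM} proved that the estimates $|\partial^\al\si(\vec\xi\,)|\lesssim|\vec\xi\,|^{-|\al|}$ make $T_\si$ bounded from $L^{p_1}\times\cdots\times L^{p_m}$ to $L^p$ for $1<p_i<\infty$ and $p\ge1$. The restriction on $p$ was removed in \cite{KS,GT}. Versions with Sobolev norms were found by Tomita \cite{To}, Grafakos and Si \cite{GSi}, and Miyachi and Tomita \cite{MT}, among others. Grafakos, He, Nguyen, and Yan \cite{GHNY} showed that smoothness may be measured in each of the $mn$ coordinates separately, by the norms
\[
\|g\|_{L^r_{\vec\ga}}=\Big\|\prod_{i=1}^m\prod_{\ell=1}^n(I-\partial_{\xi_{i\ell}}^2)^{\ga_{i\ell}/2}g\Big\|_{L^r(\R^{mn})},\qquad 1\le r\le2 .
\]
See \cite{CHLPZ} for later work in the multiparameter setting.

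The Marcinkiewicz condition allows each $\xi_i$ to be dilated independently:
\begin{equation}\label{Mar}
\big|\partial_{\xi_1}^{\al_1}\cdots\partial_{\xi_m}^{\al_m}\si(\vec\xi\,)\big|\le C_\al\,|\xi_1|^{-|\al_1|}\cdots|\xi_m|^{-|\al_m|}.
\end{equation}
Such functions are linear multipliers on $L^p(\R^{mn})$, $1<p<\infty$; see \cite{GSl} for a sharp form of this fact. Some of them, such as the flag symbols of Muscalu \cite{Mu}, are also multilinear multipliers. However, Grafakos and Kalton \cite{GK} discovered that \eqref{Mar} does not imply the boundedness of $T_\si$, already for $m=2$. They also found that very little is missing. Consider the condition
\begin{equation}\label{Marlog}
\big|\partial_{\xi_1}^{\al_1}\cdots\partial_{\xi_m}^{\al_m}\si(\vec\xi\,)\big|\le C_\al
\Big(\log\log\frac{16\max_i|\xi_i|}{\min_i|\xi_i|}\Big)^{-\theta}\prod_{i=1}^m|\xi_i|^{-|\al_i|}.
\end{equation}
For $m=2$ they proved that \eqref{Marlog} is sufficient if $\theta>1$ and insufficient if $\theta<1/2$. The range $1/2\le\theta\le1$ was left open.

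In this article we determine, for every $m$ and $n$, which monotone rates of decay are sufficient. Fix a Schwartz function $\psi$ on $\rn$ such that $\wh\psi$ is nonnegative, is supported in $\frac12\le|\xi|\le2$, equals $1$ on $\frac9{10}\le|\xi|\le\frac{11}{10}$, and satisfies $\sum_{k\in\Z}\wh\psi(2^{-k}\xi)=1$ for $\xi\ne0$. For $\vec k\in\Z^m$ put
\[
\si_{\vec k}(\vec\xi\,)=\si(2^{k_1}\xi_1,\dots,2^{k_m}\xi_m)\,\wh\psi(\xi_1)\cdots\wh\psi(\xi_m).
\]
Let $\vec d(\vec k)$ be the list of the $m-1$ numbers $1+\max_lk_l-k_i$ that remain after one index $i$ attaining the maximum is discarded. By a \emph{profile} we mean a symmetric function $w:[1,\infty)^{m-1}\to[0,\infty)$ which is nonincreasing in each variable. We set
\[
[w]=\sup\sum_{t_1,\dots,t_{m-1}=0}^\infty w(2^{t_1},\dots,2^{t_{m-1}})\,b_1(t_1)\cdots b_{m-1}(t_{m-1}),
\]
where the supremum is over nonnegative sequences $b_i$ with $\|b_i\|_{\ell^2}\le1$. Thus $[w]$ is the norm of an $(m-1)$-linear form on $\ell^2$. When $m=2$,
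\begin{equation}\label{sqDini}
[w]^2=\sum_{t=0}^\infty w(2^t)^2\approx\sum_{d=1}^\infty\frac{w(d)^2}{d}.
\end{equation}

Our main result is the following. As usual, $H^p$ is the Hardy space on $\rn$, which equals $L^p$ for $p>1$.

\begin{theorem}\label{Suff}
Let $1\le r\le2$ and $0<p_1,\dots,p_m<\infty$, and assume that
\begin{equation}\label{gam}
\ga_{i\ell}>\max(1/r,1/p_i),\qquad 1\le i\le m,\quad 1\le\ell\le n.
\end{equation}
Let $w$ be a profile and let $\si$ be a bounded function with
\begin{equation}\label{hyp}
\|\si_{\vec k}\|_{L^r_{\vec\ga}}\le A\,w(\vec d(\vec k))\qquad\text{for all }\vec k\in\Z^m.
\end{equation}
Then
\[
\|T_\si\|_{\HH\to L^p}\le CA\,[w],
\]
where $C$ depends neither on $\si$ nor on $w$.
\end{theorem}

The quantity $[w]$ is the right one for every profile, even for smooth symbols and weak type estimates.

\begin{theorem}\label{Nec}
For every profile $w$ there is a bounded function $\si$ such that
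\begin{equation}\label{hypsmooth}
\|\partial^\al\si_{\vec k}\|_{L^\infty}\le C_\al\,w(\vec d(\vec k))\qquad\text{for all $\al$ and all $\vec k\in\Z^m$},
\end{equation}
and such that for all $0<p_1,\dots,p_m<\infty$
\[
\|T_\si\|_{\HH\to L^{p,\infty}}\ge c\,[w].
\]
The constants $C_\al$ and $c>0$ do not depend on $w$. In particular, $T_\si$ is unbounded if $[w]=\infty$.
\end{theorem}

Together these theorems settle the question raised by \eqref{Marlog}. At the critical exponent, bilinear operators behave differently from all others.

\begin{cor}\label{GKcor}
Let $\theta\ge0$ and $0<p_1,\dots,p_m<\infty$. All symbols satisfying \eqref{Marlog} give bounded operators from $\HH$ to $L^p$ if and only if
\[
\theta>\tfrac12\quad\text{when }m=2,\qquad\qquad\theta\ge\tfrac{m-1}2\quad\text{when }m\ge3 .
\]
For the positive statement it is enough to assume \eqref{Marlog} for $\al_{i\ell}\le\lfloor1/p_i\rfloor+1$. If all $p_i>1$, this is one derivative in each coordinate.
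\end{cor}

For slowly decaying profiles, such as the one in \eqref{Marlog}, the smoothness in \eqref{gam} cannot be lowered either.

\begin{theorem}\label{Smooth}
Let $1\le r\le2$, $0<p_i<\infty$, and $\ga_{i\ell}>0$. Let $w$ be a profile such that $\inf_{N\ge1}N^\ep w(N,\dots,N)>0$ for every $\ep>0$. If \eqref{hyp} implies $\|T_\si\|_{\HH\to L^p}\lesssim A$, then $\ga_{i\ell}\ge\max(1/r,1/p_i)$ for all $i$ and $\ell$.
\end{theorem}

We do not treat the case of equality in \eqref{gam}, or exponents $p_i=\infty$.

Apart from \cite{GK}, the closest earlier work is that of Grafakos, Honz\'\i k, and Seeger \cite{GHS}. They used the inequality of Chang, Wilson, and Wolff \cite{CWW} to bound the maximal function of $N$ Mikhlin multipliers by $\sqrt{\log N}$; see \cite{CGHS} for the lower bound and \cite{Ho} for Coifman--Meyer symbols. For $m=2$ and smooth symbols, that bound, the methods of \cite{GK}, and the triangle inequality lead to the sufficient condition $\sum_s2^{s/2}w(2^{2^s})<\infty$. We have not seen this recorded, but it covers $\theta>1/2$, and that part of Corollary~\ref{GKcor} should be regarded as implicit in these papers. By \eqref{sqDini}, the exact condition is that the same sequence lie in $\ell^2$ rather than $\ell^1$. To our knowledge the exact condition, both endpoint statements in Corollary~\ref{GKcor}, and the results for $m\ge3$ and for restricted smoothness are new.

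The proof of Theorem~\ref{Suff} starts from the main idea of \cite{GHNY}. By the Hausdorff--Young inequality, coordinate-wise smoothness places the kernel of each dyadic piece in $L^{r'}$ with a product weight, and H\"older's inequality then bounds that piece pointwise by strong maximal functions. We use the product structure to apply H\"older's inequality to \emph{one function at a time}. What remains after each step is a Littlewood--Paley series with values in $L^{r'}$. Since $r'\ge2$, such series obey subgaussian estimates, and this lets us sum over the $m$ scales in succession.

We write $\ee(t)=e^{2\pi it}$, and $\mathbf e_1,\dots,\mathbf e_n$ for the standard basis of $\rn$. The operator $\De_k$ has symbol $\wh\psi(2^{-k}\xi)$, and $\widetilde\De_k=\De_{k-1}+\De_k+\De_{k+1}$. Operator norms are computed on the space $\mathcal S_0$ of Schwartz functions whose Fourier transforms have compact support in $\rn\setminus\{0\}$. This space is dense in $H^p$ for $0<p<\infty$.

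\section{Preliminaries}

Let $0<p<\infty$. We use the Littlewood--Paley inequalities
\begin{equation}\label{LP}
\|f\|_{H^p}\approx\Big\|\Big(\sum_k|\De_kf|^2\Big)^{\frac12}\Big\|_{L^p},\qquad
\|U\|_{L^p}\lesssim\Big\|\Big(\sum_k|\De_kU|^2\Big)^{\frac12}\Big\|_{L^p},
\end{equation}
for $f\in\mathcal S_0$ and $U\in L^2$; see \cite[Theorem 2.2.9]{MFA} and \cite[Lemma 2.2]{GHNY}. Let $M$ be the uncentered Hardy--Littlewood maximal operator over cubes and let $M_\de g=M(|g|^\de)^{1/\de}$. The Fefferman--Stein inequality \cite{FS} states that
\begin{equation}\label{FS}
\|(M_\de g_k)_k\|_{L^p(\ell^u)}\lesssim\|(g_k)_k\|_{L^p(\ell^u)},\qquad 0<\de<\min(p,u),\quad u<\infty.
\end{equation}
By iteration it also holds with $M$ replaced by $\mathcal M$, the composition of the one-dimensional maximal operators in the $n$ coordinates.

A function $u$ with values in a Banach space $X$ is said to have \emph{spectrum} in a compact set $E$ if $u(x)=\int h(\xi)\ee(x\cdot\xi)\,d\xi$ for a continuous $X$-valued $h$ supported in $E$. We write $\|u\|$ for the function $x\mapsto\|u(x)\|_X$, and put
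\[
\Gamma_k=\{\xi\in\rn:\ 2^{k-3}\le|\xi|\le2^{k+3}\}.
\]
If $u$ has spectrum in $\Gamma_k$, then for all $\de,a>0$
\begin{equation}\label{Nik}
\|u(x)\|_X^\de\le C_{\de,a}\int_{\rn}\|u(x-2^{-k}y)\|_X^\de\,(1+|y|)^{-a}\,dy .
\end{equation}
Indeed, Schwartz functions $G$ with Fourier support in a fixed ball satisfy $|G(0)|\lesssim\|G\|_{L^\de}$ \cite[Section 1.3.2]{Tr}. Apply this to $G(y)=x^*(u(x-2^{-k}y))\phi(y)$, where $x^*$ is a functional of norm one, $\wh\phi\in C_0^\infty$, and $\phi(0)=1$.

We call a function $P\ge0$ \emph{$(k,a)$-moderate} if
\[
P(x)\le(1+2^k|x-x'|)^aP(x')\qquad\text{for all }x,x'\in\rn .
\]
This property survives increasing $k$ or $a$, and taking sums or $\ell^2$ sums. Under products the orders $a$ add. For a fixed $0<\de<1$ define
\[
\Av_kg(x)=\Big(\int_{\rn}|g(x-2^{-k}y)|^\de(1+|y|)^{-n-1}dy\Big)^{1/\de}.
\]
This operator is monotone, and subadditive up to a constant. The function $\Av_kg$ is $(k,(n+1)/\de)$-moderate, and
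\begin{equation}\label{Aprop}
\Av_kg\lesssim M_\de g,\qquad\quad \Av_kP\lesssim P\quad\text{if $P$ is $(k,a)$-moderate and }a\de\le\tfrac12 .
\end{equation}
By \eqref{Nik}, $\|u\|\lesssim\Av_k\|u\|$ when $u$ has spectrum in $\Gamma_k$. If finitely many scalar functions $u_j$ have spectra in $\Gamma_j$, it follows that $|\De_k\sum_ju_j|\lesssim\sum_{|j-k|\le4}\Av_ju_j$. Taking $\de<p$ and using \eqref{LP} and \eqref{FS}, we get
\begin{equation}\label{revLP}
\Big\|\sum_ju_j\Big\|_{L^p}\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{\frac12}\Big\|_{L^p}.
\end{equation}

The first lemma is the strong maximal function estimate of \cite{GHNY}, combined with an argument of Peetre \cite{Pe}. Isotropic versions of the functions $F_k$ appear in \cite{Pa}.

\begin{lemma}\label{LemF}
Let $1<\rho\le2$, $0<p<\infty$, and $\ga_\ell>\max(1/\rho,1/p)$ for $1\le\ell\le n$. Put $\om(y)=\prod_\ell(1+|y_\ell|)^{\ga_\ell}$. For $f\in\mathcal S_0$ let
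\[
g_k(x,y)=\frac{\widetilde\De_kf(x-2^{-k}y)}{\om(y)},\qquad F_k(x)=\|g_k(x,\cdot)\|_{L^\rho(\rn)} .
\]
Then the $L^\rho$-valued function $x\mapsto g_k(x,\cdot)$ has spectrum in $2^{k-2}\le|\xi|\le2^{k+2}$, the function $F_k$ is $(k,\sum_\ell\ga_\ell)$-moderate, and
\[
\Big\|\Big(\sum_kF_k^2\Big)^{\frac12}\Big\|_{L^p}\lesssim\|f\|_{H^p}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $1/\om\in L^\rho$. The second follows from $\om(y+z)\le\om(y)\om(z)$ and $\om(z)\le(1+|z|)^{\sum\ga_\ell}$.

Choose $0<\mu<\min(\rho,p)$ with $\mu\ga_\ell>1$ for all $\ell$. Fix $x$, and let $G(y)=\widetilde\De_kf(x-2^{-k}y)$ and $I=\|G/\om\|_{L^\mu}$. By \eqref{Nik},
\[
|G(y)|^\mu\lesssim\int|G(y+z)|^\mu\om(z)^{-\mu}dz\le\om(y)^\mu I^\mu .
\]
Hence $\|G/\om\|_{L^\infty}\lesssim I$, and therefore $F_k(x)=\|G/\om\|_{L^\rho}\lesssim I$. Since $\om^{-\mu}$ is a product of integrable, symmetrically decreasing functions of one variable, $I^\mu\lesssim\mathcal M(|\widetilde\De_kf|^\mu)(x)$. Now apply \eqref{FS} and \eqref{LP}.
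\end{proof}

In the rest of this section $X$ is an $L^q$ space with $2\le q<\infty$. The next inequality is a form of a result of Pinelis \cite{Pi}. We include the short proof.

\begin{lemma}\label{LemM}
Let $Y_1,Y_2,\dots$ be $X$-valued martingale differences on a probability space. Suppose that $\|Y_l\|_X\le v_l$, where $(v_l)$ is predictable and $\sum_lv_l^2\le B^2$ for a constant $B>0$. Then for $t>0$
\[
\mathbb P\Big(\sup_L\|Y_1+\cdots+Y_L\|_X>(q+t)B\Big)\le e^{-t^2/2}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, the second derivative of $s\mapsto\|x+sy\|_X^2$ is at most $2(q-1)\|y\|_X^2$. Thus
\[
\|x+y\|_X^2\le\|x\|_X^2+2J_x(y)+(q-1)\|y\|_X^2,
\]
where $J_x$ is a real-linear functional of norm $\|x\|_X$. Put $\phi(x)=(B^2+\|x\|_X^2)^{1/2}$. The concavity of the square root gives
\[
\phi(x+y)\le\phi(x)+\frac{J_x(y)}{\phi(x)}+\frac{(q-1)\|y\|_X^2}{2B}.
\]
Summing, we obtain $\|Y_1+\cdots+Y_L\|_X\le qB+Z_L$, where $Z$ is a real martingale starting at $0$ whose $l$th increment has modulus at most $v_l$. For $a>0$ the process $\exp(aZ_L-\frac{a^2}2\sum_{l\le L}v_l^2)$ is a supermartingale. Its maximal inequality with $a=t/B$ yields $\mathbb P(\sup_LZ_L>tB)\le e^{-t^2/2}$.
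\end{proof}

Our main tool says that a Littlewood--Paley sum of length $N$ is \emph{pointwise} at most a multiple of $\sqrt{\log N}$ times its own square function, up to an error smaller than any prescribed power of $N$. The passage to martingales follows \cite{CWW}.

\begin{lemma}\label{Key}
Let $0<p<\infty$, $0<\de<\min(p,1)$, and $L\ge1$. There is a constant $C=C(n,q,p,\de,L)$ with the following property. Let $N\ge2$. For $\al$ in a countable set, let $I_\al\subset\Z$ have at most $N$ elements, and let $u_{\al,k}$, $k\in I_\al$, be $X$-valued functions with spectra in $\Gamma_k$. Put
\[
S_\al=\Big(\sum_{k\in I_\al}\big(\Av_k\|u_{\al,k}\|\big)^2\Big)^{\frac12}.
\]
Then there is a function $R\ge0$ such that
\[
\Big\|\sum_{k\in I_\al}u_{\al,k}(x)\Big\|_X\le C\sqrt{\log N}\,S_\al(x)+R(x)\qquad\text{for all $\al$ and $x$},
\]
and
\[
\|R\|_{L^p}\le CN^{-L}\Big\|\Big(\sum_\al S_\al^2\Big)^{\frac12}\Big\|_{L^p}.
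\]
\end{lemma}

\begin{proof}
We first fix $\al$ and omit it from the notation. Sums in $k$ run over $I$. Let $U=\sum_ku_k$ and $c_k=\Av_k\|u_k\|$. Since $\|u_k\|\lesssim c_k$,
\begin{equation}\label{triv}
\|U\|\le C_0\sqrt N\,S .
\end{equation}

For $\tau\in\{0,1\}^n$ let $\mathcal D_k^\tau$ consist of the cubes $2^{-k}([0,1)^n+\nu+(-1)^k\tau/3)$, $\nu\in\Z^n$. For fixed $\tau$ these partitions refine each other as $k$ increases. Put
\[
\chi^1(s)=\tfrac13(1+2\cos2\pi s),\qquad\chi^0=1-\chi^1,\qquad\chi^\tau(x)=\prod_\ell\chi^{\tau_\ell}(x_\ell).
\]
Then $\sum_\tau\chi^\tau=1$, and $\chi^\tau(2^kx)$ vanishes on the boundary of each cube of $\mathcal D_k^\tau$. Choose Schwartz functions $\zeta_\ell$ with $\wh{\zeta_\ell}(\xi)=\xi_\ell/(2\pi i|\xi|^2)$ on $\Gamma_0$, and define
\begin{align*}
V_{k,\ell}(x)&=\int\zeta_\ell(y)u_k(x-2^{-k}y)\,dy,\\
u_k^\tau(x)&=2^{-k}\sum_{\ell=1}^n\partial_{x_\ell}\big(\chi^\tau(2^kx)V_{k,\ell}(x)\big).
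\end{align*}
Then $u_k=\sum_\tau u_k^\tau$. By the divergence theorem, $u_k^\tau$ has mean zero on each cube of $\mathcal D_k^\tau$. Let $c_k^\tau$ be the function equal to $\inf_Qc_k$ on each $Q\in\mathcal D_k^\tau$. As $c_k$ is moderate,
\begin{equation}\label{atoms}
\|u_k^\tau\|+2^{-k}\|\nabla u_k^\tau\|\le C_1c_k^\tau\le C_1c_k .
\end{equation}

Fix $\tau$ and $\la>0$, and let $U^\tau=\sum_ku_k^\tau$. Among the cubes $Q\in\mathcal D_k^\tau$, $k\in I$, on which $c_k^\tau>\la/N$, select the maximal ones. They are disjoint and lie in $\{S>\la/N\}$. Off their union we have $\|U^\tau\|\le C_1\la$.

Let $Q\in\mathcal D_{k_0}^\tau$ be a selected cube. On $Q$, the terms with $k<k_0$ contribute at most $C_1\la$ to $\|U^\tau\|$. The rest, $U_Q=\sum_{k\ge k_0}u_k^\tau$, is continuous and has mean zero on $Q$. Let $E_l$ denote averaging over the cubes of $\mathcal D_l^\tau$. On $Q$ we then have $U_Q=\sum_{l\ge k_0}Y_l$, where $Y_l=(E_{l+1}-E_l)U_Q$. Terms with $k>l$ do not contribute to $Y_l$, so \eqref{atoms} gives
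\[
\|Y_l\|\le v_l:=C_2\sum_{k\le l}2^{k-l}c_k^\tau,\qquad\Big(\sum_{l\ge k_0}v_l^2\Big)^{\frac12}\le2C_2S .
\]
The function $v_l$ is constant on the cubes of $\mathcal D_l^\tau$, so $(v_l)$ is predictable. Let $B=2C_2\la$, and multiply $Y_l$ and $v_l$ by the indicator of $\{v_{k_0}^2+\cdots+v_l^2\le B^2\}$. This changes nothing where $S\le\la$, and Lemma~\ref{LemM} applies to the new martingale on $Q$. Hence there is $C_3$ such that for $t\ge1$ the set
\[
E^\tau_\la=\{\|U^\tau\|>C_3t\la,\ S\le\la\}
\]
is covered by the selected cubes, and $|E_\la^\tau\cap Q|\le e^{-t^2/2}|Q|$ for each of them. H\"older's inequality on each $Q$ now shows that for $g\ge0$ and $\eta>1$
\begin{equation}\label{goodla}
\int_{E_\la^\tau}g\le e^{-t^2/(2\eta')}\int_{\{S>\la/N\}}M_\eta g .
\end{equation}

Let $E=\{\|U\|>2^{n+1}C_3tS\}$. By \eqref{triv}, $S>0$ on $E$. A point of $E$ at which $\la/2<S\le\la$ belongs to some $E_\la^\tau$. We multiply \eqref{goodla} by $\la^\de$ and sum over $\tau$ and $\la\in2^{\Z}$. Restoring the index $\al$, we obtain
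\[
\int_{E_\al}S_\al^\de\,g\lesssim e^{-t^2/(2\eta')}N^\de\int_{\rn} S_\al^\de\,M_\eta g .
\]
Choose $1<\eta<\min\big((p/\de)',(2/\de)'\big)$. Duality in $L^{p/\de}(\ell^{2/\de})$ and \eqref{FS} give
\[
\Big\|\Big(\sum_\al S_\al^2\,1_{E_\al}\Big)^{\frac12}\Big\|_{L^p}\lesssim Ne^{-t^2/(2\eta'\de)}\Big\|\Big(\sum_\al S_\al^2\Big)^{\frac12}\Big\|_{L^p}.
\]
Take $t$ to be a large multiple of $\sqrt{\log N}$ and let $R=C_0\sqrt N(\sum_\al S_\al^21_{E_\al})^{1/2}$. The pointwise estimate holds off $E_\al$ by definition, and on $E_\al$ by \eqref{triv}.
\end{proof}

\section{The proof of Theorem \ref{Suff}}

\begin{proof}
We may assume that $A=[w]=1$, that $f_i\in\mathcal S_0$, and that $\|f_i\|_{H^{p_i}}=1$.

\smallskip
\noindent\emph{Step 1: the kernels.}
Let $\om_i(y)=\prod_\ell(1+|y_\ell|)^{\ga_{i\ell}}$ and
\[
K_{\vec k}(y_1,\dots,y_m)=\si_{\vec k}^{\,\vee}(y_1,\dots,y_m)\,\om_1(y_1)\cdots\om_m(y_m).
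\]
If $r>1$, put $q=r'$. The Hausdorff--Young inequality gives
\begin{equation}\label{Kq}
\|K_{\vec k}\|_{L^q}\lesssim w(\vec d(\vec k)).
\end{equation}
If $r=1$, it gives this bound in $L^\infty$. In that case we lower all $\ga_{i\ell}$ by an $\ep>0$ so small that \eqref{gam} persists. Then \eqref{Kq} holds for any finite $q>\max(2,1/\ep)$. In both cases $2\le q<\infty$, and $\rho=q'$ satisfies $\ga_{i\ell}>\max(1/\rho,1/p_i)$.

Let $g_{i,k}$ and $F_{i,k}$ be the functions that Lemma~\ref{LemF} associates with $f_i$ and $\om_i$. Put $G_i=(\sum_kF_{i,k}^2)^{1/2}$, so that $\|G_i\|_{L^{p_i}}\lesssim1$. Since the symbol of $\widetilde\De_0$ equals $1$ on the support of $\wh\psi$,
\begin{equation}\label{rep}
T_\si(f_1,\dots,f_m)(x)=\sum_{\vec k\in\Z^m}\int_{(\rn)^m}K_{\vec k}(\vec y\,)\prod_{i=1}^mg_{i,k_i}(x,y_i)\,d\vec y .
\end{equation}
Only finitely many terms are nonzero. From now on we use only \eqref{Kq} and \eqref{rep}. After splitting the sum into $m!$ parts and relabeling, we may suppose that it runs over $k_1\le\cdots\le k_m$. We always write $j=k_m$. We also fix $0<\de<\min(p,1)$ with $\de\sum_{i,\ell}\ga_{i\ell}\le\frac12$.

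\smallskip
\noindent\emph{Step 2: grouping the scales.}
Let $N_{-1}=1$ and $N_s=2^{2^s}$ for $s\ge0$. For $k\le j$ let $s(j,k)$ be the integer $s\ge0$ with $N_{s-1}\le1+j-k<N_s$. Put
\[
W(s_1,\dots,s_{m-1})=w(N_{s_1-1},\dots,N_{s_{m-1}-1}).
\]
After dividing by a constant, \eqref{Kq} gives
\begin{equation}\label{adm}
\|K_{\vec k}\|_{L^q}\le W\big(s(j,k_1),\dots,s(j,k_{m-1})\big).
\end{equation}
For nonnegative sequences $\beta_l$ we have
\begin{equation}\label{form}
\sum_{s_1,\dots,s_{m-1}\ge0}W(s_1,\dots,s_{m-1})\prod_{l=1}^{m-1}2^{s_l/2}\beta_l(s_l)\le2^{m-1}\prod_{l=1}^{m-1}\|\beta_l\|_{\ell^2}.
\end{equation}
To see this, let $J_0=\{0\}$ and $J_s=\Z\cap(2^{s-2},2^{s-1}]$ for $s\ge1$. These sets are disjoint, $\#J_s\ge2^{s-2}$, and $2^t\le N_{s-1}$ for $t\in J_s$. Now test the definition of $[w]$ on $b_l(t)=\beta_l(s)(\#J_s)^{-1/2}$, $t\in J_s$.

\smallskip
\noindent\emph{Step 3: the partial sums.}
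For $0\le i\le m-1$ let $X_i$ be the space $L^q$ in the variables $y_{i+1},\dots,y_m$, and let $X_m=\mathbb C$. For $\Phi\in X_{i-1}$ and $g\in L^\rho(\rn)$ put $\langle\Phi,g\rangle=\int\Phi(y_i,\cdot)g(y_i)\,dy_i$. By H\"older's inequality in $y_i$,
\begin{equation}\label{peel}
\|\langle\Phi,g\rangle\|_{X_i}\le\|\Phi\|_{X_{i-1}}\|g\|_{L^\rho}.
\end{equation}
For nondecreasing $\al=(k_{i+1},\dots,k_m)$ we define $X_i$-valued functions $\Phi_i^\al$ recursively by
\[
\Phi_0^{\vec k}(x)=K_{\vec k},\qquad\Phi_i^\al(x)=\sum_{k\le k_{i+1}}\big\langle\Phi_{i-1}^{(k,\al)}(x),g_{i,k}(x,\cdot)\big\rangle .
\]
The sum in \eqref{rep} equals $\sum_j\langle\Phi_{m-1}^{(j)},g_{m,j}\rangle$.

We shall majorize $\|\Phi_i^\al\|$ by the following functions. For $h\le j$ let
\[
B_l(s;j,h)=\Big(\sum_{k\le h,\ s(j,k)=s}F_{l,k}^2\Big)^{\frac12},
\]
and put
\[
P_i^\al=\sum_{s_1,\dots,s_i\ge0}W\big(s_1,\dots,s_i,s(j,k_{i+1}),\dots,s(j,k_{m-1})\big)\prod_{l=1}^i2^{s_l/2}B_l(s_l;j,k_{i+1}).
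\]
Two properties of $P_i^\al$ are needed. First, $\sum_sB_l(s;j,h)^2\le G_l^2$. Applying \eqref{form}, with $\beta_l$ a unit mass for $l>i$, we get
\begin{equation}\label{Pbound}
P_i^\al\lesssim G_1\cdots G_i\qquad\text{uniformly in }\al .
\end{equation}
Second, $P_i^\al$ involves only the $F_{l,k}$ with $k\le k_{i+1}$. It is therefore $(k_{i+1},a)$-moderate with $a=\sum_{l\le i}\sum_\ell\ga_{l\ell}$.

Let $1/\pi_i=1/p_1+\cdots+1/p_i$, with $\pi_0=\infty$.

\smallskip
\noindent{\bf Claim.} \emph{Let $0\le i\le m-1$. For every family of kernels satisfying \eqref{adm} there is a function $R_i\ge0$ with $\|R_i\|_{L^{\pi_i}}\lesssim1$ such that}
\begin{equation}\label{claim}
\|\Phi_i^\al\|\lesssim P_i^\al+2^{-(m-i)s(j,k_{i+1})}R_i\qquad\text{\emph{for all} }\al=(k_{i+1},\dots,k_m).
\end{equation}

By \eqref{Pbound} and H\"older's inequality, the Claim implies
\begin{equation}\label{crude}
\sup_\al\|\Phi_i^\al\|\lesssim\Omega_i:=G_1\cdots G_i+R_i,\qquad\|\Omega_i\|_{L^{\pi_i}}\lesssim1 .
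\end{equation}

\smallskip
\noindent\emph{Step 4: proof of the Claim.}
For $i=0$ it is \eqref{adm}, with $R_0=0$. Let $i\ge1$ and assume the Claim for all smaller indices. Write $s_*=s(j,k_{i+1})$, and fix an integer $c$ with $2^c\ge32m$. Setting some of the kernels equal to zero preserves \eqref{adm}, and $\Phi_i^\al$ is linear in the kernels. So it is enough to consider two cases.

\smallskip
\emph{Case I: either $i=1$, or $K_{\vec k}=0$ unless $k_{i-1}\le k_i-c$.} Put
\[
u_{\al,k}=\big\langle\Phi_{i-1}^{(k,\al)},g_{i,k}\big\rangle .
\]
The frequencies contributed by $f_1,\dots,f_{i-1}$ add up to at most $m2^{k-c+2}\le2^{k-3}$ in modulus. Hence $u_{\al,k}$ has spectrum in $\Gamma_k$. Let
\[
I_{\al,s}=\{k\le k_{i+1}:\ s(j,k)=s\}.
\]
This set has at most $N_s$ elements, and it is empty if $s<s_*$. For each $s\ge0$ we apply Lemma~\ref{Key} with $X=X_i$, $N=N_s$, $L=m$, and exponent $\pi_i$. Denoting the resulting functions by $S_{\al,s}$ and $R^{(s)}$, we find
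\begin{equation}\label{I1}
\|\Phi_i^\al\|\lesssim\sum_{s\ge s_*}\big(2^{s/2}S_{\al,s}+R^{(s)}\big).
\end{equation}

For $k\in I_{\al,s}$, \eqref{peel} and the induction hypothesis give
\[
\|u_{\al,k}\|\lesssim P_{i-1}^{(k,\al)}F_{i,k}+2^{-(m-i+1)s}R_{i-1}F_{i,k}.
\]
The first term on the right is $(k,a)$-moderate with $a\de\le\frac12$. By \eqref{Aprop},
\begin{equation}\label{I2}
\Av_k\|u_{\al,k}\|\lesssim P_{i-1}^{(k,\al)}F_{i,k}+2^{-(m-i+1)s}M_\de(R_{i-1}F_{i,k}).
\end{equation}
In $P_{i-1}^{(k,\al)}$ we now enlarge each $B_l(s_l;j,k)$ to $B_l(s_l;j,k_{i+1})$. The result is the same for all $k\in I_{\al,s}$, while the $\ell^2$ norm of $F_{i,k}$ over $k\in I_{\al,s}$ is $B_i(s;j,k_{i+1})$. Thus \eqref{I2} yields
\begin{equation}\label{I3}
\sum_{s\ge s_*}2^{s/2}S_{\al,s}\lesssim P_i^\al+2^{-(m-i)s_*}R',
\end{equation}
where $R'=(\sum_kM_\de(R_{i-1}F_{i,k})^2)^{1/2}$. By \eqref{FS}, $\|R'\|_{L^{\pi_i}}\lesssim\|R_{i-1}G_i\|_{L^{\pi_i}}\lesssim1$.

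It remains to estimate $R^{(s)}$. If $k\in I_{\al,s}$, all entries of $\al$ lie in $[k,k+N_s)$. So for given $k$ and $s$ there are at most $N_s^m$ such $\al$. By \eqref{peel}, \eqref{crude}, and \eqref{Aprop},
\[
\sum_\al S_{\al,s}^2\lesssim N_s^m\sum_kM_\de(\Omega_{i-1}F_{i,k})^2 .
\]
Lemma~\ref{Key} and \eqref{FS} then give $\|R^{(s)}\|_{L^{\pi_i}}\lesssim N_s^{-m/2}$. As $N_s$ grows doubly exponentially, the function
\[
R_i=R'+\sum_{s\ge0}2^{ms}R^{(s)}
\]
satisfies $\|R_i\|_{L^{\pi_i}}\lesssim1$. Now \eqref{claim} follows from \eqref{I1} and \eqref{I3}.

\smallskip
\emph{Case II: $i\ge2$, and $K_{\vec k}=0$ unless $k_{i-1}>k_i-c$.} Two applications of \eqref{peel} give
\begin{equation}\label{II}
\|\Phi_i^\al\|\le\sum_{k\le k_{i+1}}\ \sum_{k-c<k'\le k}\big\|\Phi_{i-2}^{(k',k,\al)}\big\|\,F_{i-1,k'}F_{i,k}.
\end{equation}
We insert the Claim for $i-2$. In the main term we enlarge each $B_l(s_l;j,k')$ to $B_l(s_l;j,k_{i+1})$, and we group the pairs $(k',k)$ according to $s'=s(j,k')$ and $s=s(j,k)$. By the Cauchy--Schwarz inequality, the sum of $F_{i-1,k'}F_{i,k}$ over one group is at most
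\[
c\,B_{i-1}(s';j,k_{i+1})\,B_i(s;j,k_{i+1}).
\]
So the main term contributes at most a multiple of $P_i^\al$. Since $s'\ge s_*$, the error term contributes at most a multiple of $2^{-(m-i)s_*}R_{i-2}G_{i-1}G_i$. Thus \eqref{claim} holds with $R_i=R_{i-2}G_{i-1}G_i$, and the Claim is proved.

\smallskip
\noindent\emph{Step 5: the largest scale.}
We split the kernels into the same two cases, now with $i=m$. In Case I the scalar function $u_j=\langle\Phi_{m-1}^{(j)},g_{m,j}\rangle$ has spectrum in $\Gamma_j$, and $|u_j|\lesssim\Omega_{m-1}F_{m,j}$ by \eqref{crude}. Hence \eqref{revLP} gives
\[
\Big\|\sum_ju_j\Big\|_{L^p}\lesssim\|\Omega_{m-1}G_m\|_{L^p}\lesssim1 .
\]
In Case II we argue as in \eqref{II} and use \eqref{crude} and the Cauchy--Schwarz inequality. The sum in \eqref{rep} is then pointwise at most a multiple of $\Omega_{m-2}G_{m-1}G_m$. H\"older's inequality completes the proof.
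\end{proof}

\section{The proof of Theorem \ref{Nec}}

Lower bounds of order $\sqrt{\log N}$ for maximal multipliers come from letting $N$ multipliers run through all sign patterns on about $\log N$ frequencies; compare \cite{GK,CGHS}. To reach $[w]$ we let the frequencies depend on $x$. The phase of one frequency at $x$ selects a window of scales, the phase at the start of that window selects a smaller window, and so on.

In this section and the next, $\vp$ is a Schwartz function with $|\vp|\ge1$ on $[0,1]^n$ whose Fourier transform is supported in $\max_\ell|\xi_\ell|\le\frac1{100n}$. Also, $\beta$ is a tensor product of smooth functions of one variable. It equals $1$ on the cube with center $\mathbf e_1$ and half-side $\frac1{50n}$, and it is supported in the double of that cube. Note that $\wh\psi=1$ on the support of $\beta$, so all other dyadic dilates of $\wh\psi$ vanish there.

\begin{proof}
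We use symbols of the form
\begin{equation}\label{model}
\si(\vec\xi\,)=\sum_{\vec k\in\Z^m}c_{\vec k}\prod_{i=1}^m\beta(2^{-k_i}\xi_i),\qquad|c_{\vec k}|\le w(\vec d(\vec k)).
\end{equation}
For these, $\si_{\vec k}=c_{\vec k}\prod_i\beta(\xi_i)$, so \eqref{hypsmooth} holds.

Let $Q\ge6m$ be a power of $2$, let $\ep=1/(4Q^2)$, and let $D_h=4^h\ep^{-2}$. Choose an integer $\la$ so large that $\La=2^\la$ satisfies
\begin{equation}\label{Lam}
\La\ge2Q,\qquad\sum_{h\ge1}D_h2^{-\La^h/2}\le\frac1{100n}.
\end{equation}
These numbers depend only on $m$ and $n$. Let $b_1,\dots,b_{m-1}$ be nonnegative sequences supported in $\{0,\dots,H\}$ with $\|b_i\|_{\ell^2}\le1$, and put
\[
\Sigma=\sum_{h_1,\dots,h_{m-1}}w(\La^{h_1},\dots,\La^{h_{m-1}})\prod_{i<m}b_i(h_i).
\]
The supremum of $\Sigma$ over all such choices, with $H$ arbitrary, is at least $\la^{-(m-1)/2}[w]$. Indeed, given finitely supported test sequences $b_i'$ for $[w]$, take $b_i(h)=\la^{-1/2}\sum_{\lfloor t/\la\rfloor=h}b_i'(t)$ and use the monotonicity of $w$.

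\smallskip
\noindent\emph{Step 1: a tree of scales.}
Consider the tree whose root has height $H$, and in which each vertex $v$ of height $h(v)=h\ge1$ has $Q$ children $va$, $0\le a<Q$, of height $h-1$. Vertices of height $0$ are leaves. Fix an integer $\ka_0\ge0$ and set
\[
\ka(\text{root})=\ka_0,\qquad\ka(va)=\ka(v)+(\La/2+a)\La^{h(v)-1}.
\]
The numbers $\La/2+a$ are nonzero digits in base $\La$. So $\ka$ is injective, and every proper descendant $v'$ of $v$ satisfies
\begin{equation}\label{gaps}
\La^{h(v)}/2\le\ka(v')-\ka(v)\le\La^{h(v)}-1 .
\end{equation}

Let $\phi_{h,a}$ be the convolution on $\R/\Z$ of the indicator of $[a/Q,(a+1)/Q)$ with the Fej\'er kernel $D_h^{-1}(\sin\pi D_ht/\sin\pi t)^2$. These are nonnegative trigonometric polynomials of degree less than $D_h$, and $\sum_a\phi_{h,a}=1$. The kernel is at most $1/(4D_ht^2)$ for $|t|\le\frac12$. Therefore
\begin{equation}\label{Fej}
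\phi_{h,a}(t)\ge1-\ep2^{-h}\qquad\text{if }\ \frac aQ+\ep2^{-h}\le t\le\frac{a+1}Q-\ep2^{-h}.
\end{equation}
Define
\[
\chi_{\text{root}}=1,\qquad\chi_{va}(x)=\chi_v(x)\,\phi_{h(v),a}(2^{\ka(v)}x_1).
\]
The functions $\chi_v$ of any given height are nonnegative and add up to $1$.

\smallskip
\noindent\emph{Step 2: the functions and the coefficients.}
By \eqref{Lam} and \eqref{gaps}, $\chi_v$ is a trigonometric polynomial in $x_1$ of degree at most $2^{\ka(v)}/(100n)$. Hence the Fourier transform of
\[
g_v(x)=\vp(x)\chi_v(x)\,\ee(2^{\ka(v)}x_1)
\]
is supported where $\beta(2^{-\ka(v)}\xi)=1$. In particular, $\De_kg_v=g_v$ if $k=\ka(v)$, and $\De_kg_v=0$ otherwise. Let
\[
f_i=\sum_vb_i(h(v))\,g_v\quad(i<m),\qquad f_m=\sum_{z\text{ leaf}}g_z .
\]
Each of these has square function at most $|\vp|$, so $\|f_i\|_{H^{p_i}}\lesssim1$ by \eqref{LP}.

For a leaf $z$ let $z_h$ be its ancestor of height $h$, with $z_0=z$. For $h\ge1$ let $a_h(z)$ be the digit that leads from $z_h$ to $z_{h-1}$, and let $a_0(z)=0$. If $\vec k=(\ka(z_{h_1}),\dots,\ka(z_{h_{m-1}}),\ka(z))$, put
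\[
c_{\vec k}=w(\La^{h_1},\dots,\La^{h_{m-1}})\prod_{i<m}\ee(-a_{h_i}(z)/Q).
\]
Put $c_{\vec k}=0$ for all other $\vec k$. This is unambiguous since $\ka$ is injective. By \eqref{gaps}, $1+\ka(z)-\ka(z_h)\le\La^h$, so $|c_{\vec k}|\le w(\vec d(\vec k))$. We have
\begin{equation}\label{output}
T_\si(f_1,\dots,f_m)=\sum_{\vec k}c_{\vec k}\prod_{i=1}^m\De_{k_i}f_i=\vp^m\sum_{z\text{ leaf}}\chi_z\,\ee(2^{\ka(z)}x_1)\,\Theta_z,
\end{equation}
where
\[
\Theta_z=\sum_{h_1,\dots,h_{m-1}}w(\La^{h_1},\dots,\La^{h_{m-1}})\prod_{i<m}b_i(h_i)\,\chi_{z_{h_i}}\,\ee\Big(2^{\ka(z_{h_i})}x_1-\frac{a_{h_i}(z)}Q\Big).
\]
Clearly $|\Theta_z|\le\Sigma$ everywhere.

\smallskip
\noindent\emph{Step 3: the lower bound.}
Each $x\in[0,1)^n$ determines a path $v_H,\dots,v_0$ from the root to a leaf, as follows. Given $v_h$, let $\vartheta_h(x)$ be the fractional part of $2^{\ka(v_h)}x_1$. If $h\ge1$, let $v_{h-1}=v_ha$ with $a=\lfloor Q\vartheta_h(x)\rfloor$.

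By \eqref{gaps}, and since $Q$ is a power of $2$ with $Q\le2^{\La/2}$, the set of $x_1$ whose path passes through a given vertex $v$ is a union of dyadic intervals of length $2^{-\ka(v)}$. Thus each $\vartheta_h$ is uniformly distributed in $[0,1)$. Let $E$ be the set of $x\in[0,1)^n$ such that
\[
\vartheta_0(x)<1/Q,\qquad\operatorname{dist}(\vartheta_h(x),Q^{-1}\Z)\ge\ep2^{-h}\quad(1\le h\le H).
\]
Then $|E|\ge1/Q-2Q\ep=1/(2Q)$.

Let $x\in E$ and let $z$ be the leaf of its path. By \eqref{Fej}, $\chi_{z_h}(x)\ge1-\ep$ for all $h$. Moreover, each number $2^{\ka(z_h)}x_1-a_h(z)/Q$ lies in $[0,1/Q)$ modulo $1$. As $Q\ge6m$, every nonzero term of $\Theta_z(x)$ has its argument in $[0,\pi/3]$. Therefore
\[
\chi_z(x)\,|\Theta_z(x)|\ge\tfrac12(1-\ep)^m\,\Sigma\ge\tfrac38\,\Sigma .
\]
The other leaves contribute at most $(1-\chi_z(x))\Sigma\le\ep\Sigma$ to the last sum in \eqref{output}. Hence $|T_\si(f_1,\dots,f_m)|\ge\Sigma/4$ on $E$, and the weak type norm of $T_\si$ is at least a constant multiple of $\Sigma$.

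Finally, take a sequence of choices of $H$ and $b_i$ along which $\Sigma$ tends to its supremum. Select the numbers $\ka_0$ so that the intervals $[\ka_0,\ka_0+\La^H)$ are disjoint, and add the corresponding symbols. The sum is again of the form \eqref{model}. Identity \eqref{output} is unchanged for each choice, because the $f_i$ have no frequencies in the other ranges. This symbol has the required properties.
\end{proof}

\section{The proof of Theorem \ref{Smooth}}

\begin{proof}
By symmetry we may take $i=1$. The dyadic pieces of the symbols below are tensor products of functions of one variable, so their Sobolev norms factor. We estimate the one factor that varies by the interpolation inequality
\begin{equation}\label{interp}
\|(I-\partial^2)^{\ga/2}g\|_{L^r(\R)}\lesssim\|g\|_{L^r}^{1-\frac\ga{2J}}\,\|(I-\partial^2)^Jg\|_{L^r}^{\frac\ga{2J}},
\end{equation}
where $J$ is an integer with $2J>\ga$.

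Fix a large number $L$. For $N\ge1$ let
\[
\si(\vec\xi\,)=\sum_{\nu=1}^N\ee(-L\nu\xi_{1\ell})\,\beta(\xi_1)\prod_{i=2}^m\beta(2^{-\nu}\xi_i).
\]
Only the pieces with $\vec k=(0,\nu,\dots,\nu)$ are nonzero, and by \eqref{interp} their norms are $O(N^{\ga_{1\ell}})$. So \eqref{hyp} holds with $A\le C_\ep N^{\ga_{1\ell}+\ep}$ for each $\ep>0$. Take
\[
f_1(x)=\vp(x)\ee(x_1),\qquad f_i(x)=\sum_{\nu=1}^N\vp(x-L\nu\mathbf e_\ell)\,\ee(2^\nu x_1)\quad(i\ge2).
\]
By \eqref{LP}, $\|f_1\|_{H^{p_1}}\lesssim1$ and $\|f_i\|_{H^{p_i}}\lesssim N^{1/p_i}$ for $i\ge2$. The function $T_\si(f_1,\dots,f_m)$ is a sum of $N$ terms with moduli $|\vp(x-L\nu\mathbf e_\ell)|^m$. If $L$ is large, depending only on $\vp$ and $m$, this sum has modulus at least $\frac12$ on $N$ disjoint unit cubes. Thus
\[
N^{1/p}\lesssim N^{\ga_{1\ell}+\ep}N^{1/p-1/p_1}.
\]
Letting $N\to\infty$ and then $\ep\to0$, we get $\ga_{1\ell}\ge1/p_1$.

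Next let $\zeta\in C_0^\infty(\R)$ equal $1$ near $0$, and put
\[
\si(\vec\xi\,)=\zeta\big(N(\xi_1-\mathbf e_1)\cdot\mathbf e_\ell\big)\prod_{i=1}^m\beta(\xi_i).
\]
By \eqref{interp}, \eqref{hyp} holds with $A\lesssim N^{\ga_{1\ell}-1/r}$. Let $f_i(x)=\vp(x/R)\ee(x_1)$ with $R$ much larger than $N$. Then $T_\si(f_1,\dots,f_m)=f_1\cdots f_m$ and $\|f_i\|_{H^{p_i}}\approx R^{n/p_i}$. So the norm of $T_\si$ is bounded below independently of $N$, which forces $\ga_{1\ell}\ge1/r$.
\end{proof}

\section{Applications: logarithmic conditions and paraproducts}

\subsection{The condition of Grafakos and Kalton}
We now compute $[w]$ for the profile that corresponds to \eqref{Marlog}.

\begin{proof}[Proof of Corollary \ref{GKcor}]
Let
\[
w(d_1,\dots,d_{m-1})=\big(1+\log_2\max_id_i\big)^{-\theta}.
\]
When $2^{k_i-1}\le|\xi_i|\le2^{k_i+1}$ for all $i$, the logarithmic factor in \eqref{Marlog} is comparable to $w(\vec d(\vec k))$. Hence \eqref{Marlog} for $\al_{i\ell}\le\lfloor1/p_i\rfloor+1$ implies \eqref{hyp} with $r=2$ and $\ga_{i\ell}=\lfloor1/p_i\rfloor+1$, and these indices satisfy \eqref{gam}. Conversely, \eqref{hypsmooth} implies \eqref{Marlog} for all $\al$. By Theorems \ref{Suff} and \ref{Nec}, it remains to decide when $[w]$ is finite.

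If $m=2$, then $[w]^2=\sum_{t\ge0}(1+t)^{-2\theta}$, which is finite exactly when $\theta>1/2$.

Let $m\ge3$. Testing on $b_i=T^{-1/2}1_{\{0,\dots,T-1\}}$ gives $[w]\ge T^{(m-1)/2-\theta}$ for all $T$. So $\theta\ge(m-1)/2$ is necessary. Now let $\theta\ge(m-1)/2$. By symmetry it suffices to sum over the region where $t_1$ is the largest index. For $3\le i\le m-1$ we use $\sum_{t_i\le t_1}b_i(t_i)\le(1+t_1)^{1/2}$. The sum over this region is then at most
\[
\sum_{t_1\ge0}b_1(t_1)\,\frac1{1+t_1}\sum_{t_2=0}^{t_1}b_2(t_2)\le2
\]
by Hardy's inequality. Thus $[w]\le2(m-1)$.
\end{proof}

\begin{remark}
{\rm For $m=2$, formula \eqref{sqDini} also resolves the next scale. The profile $w(d)=(\log 16d)^{-1/2}(\log\log16d)^{-\eta}$, $\eta\ge0$, yields a multiplier theorem if and only if $\eta>1/2$. The $\ell^1$ condition mentioned in the introduction requires $\eta>1$.}
\end{remark}

\subsection{Paraproducts with arbitrary coefficients}
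The study of \eqref{Mar} in \cite{GK} goes through the bilinear case of the operators
\[
\Pi_c(f_1,\dots,f_m)=\sum_{\vec k\in\Z^m}c_{\vec k}\,\De_{k_1}f_1\cdots\De_{k_m}f_m .
\]
We can compute their largest possible norm under any monotone size condition on the coefficients.

\begin{prop}
Let $0<p_1,\dots,p_m<\infty$. Uniformly over all profiles $w$,
\[
\sup\big\{\|\Pi_c\|_{\HH\to L^p}:\ |c_{\vec k}|\le w(\vec d(\vec k))\text{ for all }\vec k\big\}\approx[w].
\]
\end{prop}

\begin{proof}
The operator $\Pi_c$ has the form \eqref{rep} with $K_{\vec k}(\vec y\,)=c_{\vec k}\prod_i\psi(y_i)\om_i(y_i)$. These kernels satisfy \eqref{Kq} with $q=2$ and any $\ga_{i\ell}$. So the proof of Theorem~\ref{Suff} gives the upper bound. The lower bound follows from the proof of Theorem~\ref{Nec}, in view of the first identity in \eqref{output}.
\end{proof}

Our last application measures the failure of the unmodified condition \eqref{Mar}.

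\begin{prop}
Let $0<p_1,\dots,p_m<\infty$ and $R\ge16$. Suppose that $\si$ satisfies \eqref{Mar} for $\al_{i\ell}\le\lfloor1/p_i\rfloor+1$ and vanishes unless $\max_i|\xi_i|\le R\min_i|\xi_i|$. Then
\[
\|T_\si\|_{\HH\to L^p}\lesssim(\log\log R)^{(m-1)/2}.
\]
This rate is attained by symbols that satisfy \eqref{Mar} for all $\al$, with constants independent of $R$.
\end{prop}

\begin{proof}
If $w$ is the indicator of $[1,N]^{m-1}$, then $[w]=(1+\lfloor\log_2N\rfloor)^{(m-1)/2}$. The upper bound follows from Theorem~\ref{Suff} with $r=2$ and $N=3+\log_2R$. For the lower bound, apply Theorem~\ref{Nec} with $N=\log_2R$. The resulting symbol has the form \eqref{model}, so it vanishes unless
\[
\frac{\max_i|\xi_i|}{\min_i|\xi_i|}\le\frac{11}{9}\,2^{N-1}\le R .\qedhere
\]
\end{proof}

\end{document}
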